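\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dalt}{dalt}
\DeclareMathOperator{\slope}{sl}

\title{A characterization of $m$-almost alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending Ito's characterization of almost alternating knots, we characterize by spanning surfaces the knots of dealternating number at most $m$ and the knots of Turaev genus at most $g$, for all $m$ and $g$. For $m=1$ and $g=1$ we also bound the size of the surfaces. It follows that almost alternating knots and knots of Turaev genus one can be recognized by an algorithm.
\end{abstract}

\maketitle

\section{Introduction}

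Greene \cite{gr} and Howie \cite{ho} showed that one can tell whether a knot $K\subset S^3$ is alternating from its \emph{spanning surfaces}, the compact connected surfaces in $S^3$, orientable or not, that it bounds. Such a surface $S$ carries the Gordon--Litherland form \cite{gl}, a non-degenerate symmetric form on $H_1(S)$. Let $b_+(S)$ and $b_-(S)$ be its positive and negative indices, and let $\sigma(S)=b_+(S)-b_-(S)$. For an ordered pair of spanning surfaces put
\[
d(B,W)=b_-(B)+b_+(W)=\tfrac12\bigl(b_1(B)+b_1(W)-\sigma(B)+\sigma(W)\bigr).
\]
The minimum of $d(B,W)$ is Ito's spanning surface defect of $K$ \cite{it}, which was refined in \cite{kpsr}. The theorem of Greene and Howie says that $K$ is alternating exactly when some pair has $d(B,W)=0$.

The \emph{dealternating number} $\dalt(D)$ of a diagram is the least number of crossing changes that make it alternating, and $\dalt(K)$ is its minimum over the diagrams of $K$. Knots with $\dalt(K)=m$ are called \emph{$m$-almost alternating}, or \emph{almost alternating} when $m=1$ \cite{a+}. Ito characterized the condition $\dalt(K)\le1$ using \emph{almost compressing disks}. Such a disk $\Delta$ for $S$ is punctured once by $K$ and has its boundary on $S$. Apart from its boundary, it meets $S$ only in an arc $\gamma_\Delta$ running from the puncture to a saddle tangency on $\partial\Delta$, and it has no other tangency with $S$.

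\begin{theorem}[\cite{it}]
\label{thm:ito}
A knot $K$ has $\dalt(K)\le1$ if and only if it has transverse spanning surfaces $B,W$ with $d(B,W)\le1$, and almost compressing disks $\Delta_B,\Delta_W$ for them, such that $\Delta_B\cap\Delta_W$ is a single clasp, equal to $\gamma_{\Delta_B}\cap\gamma_{\Delta_W}$, and $\gamma_{\Delta_B}\cup\gamma_{\Delta_W}\subset B\cap W$.
\end{theorem}

Kim \cite{kim1} gave a second characterization of these knots, and one of toroidally alternating knots. All of these results concern pairs with $d(B,W)\le1$.

A closely related invariant is the \emph{Turaev genus} $g_T(K)$, the minimum of
\[
g_T(D)=\tfrac12\bigl(c(D)+2-s_+(D)-s_-(D)\bigr).
\]
Here $c(D)$ is the number of crossings, and $s_+(D)$, $s_-(D)$ count the circles of the all-$A$ and all-$B$ states. Turaev surfaces have been described by Heegaard diagrams \cite{adk}. Kim and Kofman \cite{kk} ask for a topological characterization of the knots of Turaev genus one, and more generally of any given Turaev genus.

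We characterize both invariants at all values, using arcs in place of disks. A \emph{common arc} of $B$ and $W$ is a smooth arc $\gamma$, transverse to $K$ at its ends, that is properly embedded in both surfaces. At each end of $\gamma$ the two surfaces have the same tangent plane, spanned by $\gamma$ and $K$. Hence $W$ makes an integral number of right-handed half turns about $\gamma$ relative to $B$. We call this number the \emph{twisting} $\tau(\gamma)=\tau_{B,W}(\gamma)$. We write $|X|$ for the number of components of a space $X$.

\begin{theorem}
\label{thm:main}
Let $K$ be a knot in $S^3$ and let $m,g\ge0$.
\begin{enumerate}
\item[(a)] $\dalt(K)\le m$ if and only if $K$ has spanning surfaces $B,W$ with $d(B,W)\le m$ that have $m$ disjoint common arcs of negative twisting.
\item[(b)] $g_T(K)\le g$ if and only if $K$ has spanning surfaces $B,W$, and a union $\Gamma$ of disjoint common arcs of twisting $-1$, such that
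\[
d(B,W)\ \le\ |\Gamma|\ \le\ g+|B\setminus\Gamma|+|W\setminus\Gamma|-2 .
\]
\end{enumerate}
\end{theorem}

The model is the pair of checkerboard surfaces of a diagram. They share a vertical arc at each crossing, of twisting $\pm1$, and the diagram is alternating when all these signs agree. Theorem \ref{thm:main} asks only for the negative arcs, and assumes nothing about the rest of $B\cap W$. The case $m=0$ is the theorem of Greene and Howie, and (b) answers the question of Kim and Kofman. The case $m=1$ shows that Ito's conditions on the relative position of the two disks can be dropped.

\begin{corollary}
\label{cor:ito}
Let $d(B,W)\le1$ and let $\gamma$ be a common arc with $\tau(\gamma)\le1$. Suppose that $B$ and $W$ have almost compressing disks with $\Delta_B\cap\gamma=\gamma_{\Delta_B}$ and $\Delta_W\cap\gamma=\gamma_{\Delta_W}$. Then $\dalt(K)\le1$.
\end{corollary}

In the situation of Theorem \ref{thm:ito} these hypotheses hold for $\gamma=\gamma_{\Delta_B}\cup\gamma_{\Delta_W}$, since transversality gives $|\tau(\gamma)|\le1$.

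Howie's characterization leads, through normal surface theory, to an algorithm that recognizes alternating knots \cite{ho}. To our knowledge no such algorithm was known for almost alternating knots or for Turaev genus one. One difficulty is that the surfaces involved need not be essential. We bound their size by a different method. Normalize the Jones polynomial and the signature so that the right-handed trefoil has $V=t+t^3-t^4$ and $\sigma=-2$. Let $\nu(K)$ be the largest absolute value of an exponent in $t^{3\sigma(K)/2}V_K(t)$. It is at most the crossing number of $K$ (Remark \ref{rem:nu}).

\begin{theorem}
\label{thm:bound}
If $\dalt(K)\le1$, then $K$ has a diagram $D$ with $\dalt(D)\le1$ and
\[
c(D)\le 2^{4\nu(K)+10}.
\]
The same holds with $g_T$ in place of $\dalt$. Thus for $m=1$ and for $g=1$, the surfaces in Theorem \ref{thm:main} can be chosen with $b_1(B)+b_1(W)\le2^{4\nu(K)+10}$.
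\end{theorem}

\begin{corollary}
\label{cor:alg}
There are algorithms that decide whether a knot is almost alternating, and whether it has Turaev genus one. Only finitely many knots of either kind have a given Jones polynomial and signature.
\end{corollary}

The proof of Theorem \ref{thm:main} builds a closed surface from $B\cup W$, as Howie, Greene and Ito do. The difference is that we do not make the boundaries meet efficiently, and we count the intersection arcs with signs. For definite surfaces, negative arcs were ruled out by Kindred \cite{kin}. The proof of Theorem \ref{thm:bound} starts from Dasbach and Lowrance's study of the extreme term of $V_K$ \cite{dl2,dl3}. Its new ingredient is Lemma \ref{lem:mono}(ii), which prevents long twist regions from cancelling out of $V_K$. For related work on semiadequate diagrams, see \cite{st}.

\section{Proofs}

All surfaces are smooth. A spanning surface $S$ determines a unit normal field $\xi_S$ along $K$ that points into $S$. Let $\slope(S)$ be the linking number of $K$ with its push-off along $\xi_S$. The Gordon--Litherland formula \cite{gl} reads
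\begin{equation}
\label{eq:gl}
\sigma(S)=\sigma(K)+\tfrac12\slope(S).
\end{equation}
For an arc common to three surfaces, the definition gives $\tau_{S_1,S_3}=\tau_{S_1,S_2}+\tau_{S_2,S_3}$.

We say that $B$ and $W$ are in \emph{general position} if their interiors are transverse, and $\xi_B$, $\xi_W$ are transverse as curves in the unit normal bundle of $K$. Then $B\cap W$ consists of $K$, finitely many circles, and finitely many disjoint common arcs. The ends of these arcs are the points where $\xi_B=\xi_W$.

\begin{lemma}
\label{lem:gp}
Let $B$ and $W$ be spanning surfaces of $K$.
\begin{enumerate}
\item[(i)] If they are in general position, then every arc $\gamma$ of $B\cap W$ has $|\tau(\gamma)|\le1$, and $\sigma(B)-\sigma(W)=\sum_\gamma\tau(\gamma)$.
\item[(ii)] If $\Gamma$ is a union of disjoint common arcs with $|\tau|\le1$, then $W$ can be put in general position with $B$ by an isotopy fixing $K\cup\Gamma$.
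\end{enumerate}
\end{lemma}

\begin{proof}
Near a common arc $\gamma$, take oriented coordinates with $B=\{y=0,\ 0\le z\le1\}$ and $\gamma=B\cap\{x=0\}$. Let $\phi(z)$ be the angle from $B$ to $W$ at $(0,0,z)$, chosen continuously with $\phi(0)=0$. Then $\phi(1)=\pi\tau(\gamma)$.

Near the origin, $W$ is a graph $y=xz\,u(x,z)$. There $\phi(z)=\arctan(z\,u(0,z))$, while the angle from $\xi_W$ to $\xi_B$ about $K$ is $\arctan(x\,u(x,0))$. So $\xi_B$ and $\xi_W$ are transverse at this end exactly when $\phi'(0)\ne0$. In that case their crossing contributes the sign of $\phi'(0)$ to $\slope(B)-\slope(W)$. The same holds at the other end with $\phi'(1)$.

(i): In general position $\phi(z)\notin\pi\mathbb Z$ for $0<z<1$. Hence $|\tau(\gamma)|\le1$, and the signs of $\phi'(0)$ and $\phi'(1)$ add up to $2\tau(\gamma)$. Thus $\slope(B)-\slope(W)=2\sum_\gamma\tau(\gamma)$, and we apply \eqref{eq:gl}.

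(ii): Near each arc of $\Gamma$, rotate $W$ about the arc by an angle that depends on $z$ and vanishes at $z=0,1$. In this way we arrange that $\phi(z)=\pm\pi z$ if $\tau=\pm1$, and $\phi(z)=z(1-z)$ if $\tau=0$. The surfaces are then in general position near $\Gamma$, and a small perturbation elsewhere finishes the proof.
\end{proof}

These coordinates also give local models for an arc $\gamma$ of surfaces in general position. If $\tau(\gamma)=\pm1$, then $W$ is a helicoid making one half turn. This is how checkerboard surfaces meet at a crossing, so $\gamma$ is a \emph{standard} arc in the sense of \cite{ho}. If $\tau(\gamma)=0$, we may take $W=\{y=xz(1-z)\}$. The next lemma converts the second model into the first, by a form of the familiar addition of a half-twisted band (see \cite{kpsr}).

\begin{lemma}
\label{lem:mob}
Let $B,W$ be in general position, let $\gamma$ be an arc of $B\cap W$ with $\tau(\gamma)=0$, and let $\epsilon=\pm1$. One can replace a small disk neighborhood of $\gamma$ in $W$ by a M\"obius band so that the resulting spanning surface $W'$ is in general position with $B$, and
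\[
B\cap W'=B\cap W,\qquad \tau_{B,W'}(\gamma)=\epsilon .
\]
Moreover $b_1(W')=b_1(W)+1$ and $\sigma(W')=\sigma(W)-\epsilon$. In particular $b_+(W')=b_+(W)$ if $\epsilon=1$.
\end{lemma}

\begin{proof}
Let $N=[-1,1]\times\{\zeta\in\mathbb C:|\zeta|\le2\}$. On the tube $|\zeta|=1$, draw the two strands $\zeta=\exp(\pm i\pi x/2)$, with a crossing at $x=0$. This diagram has two checkerboard surfaces. One consists of the two triangles joined at the crossing, and is a disk $B_0$. The other consists of the face that goes around the back of the tube, joined to itself at the crossing, and is a M\"obius band $M$. They meet in the two strands and in the crossing arc. We choose the overstrand so that this arc has twisting $\epsilon$.

Orient each slice $B_0\cap\{x=\text{const}\}$ from the first strand to the second. In each end disk of $N$, the slices of $B_0$ and $M$ together bound the unit disk. The slice of $B_0$ runs clockwise at one end and counterclockwise at the other. So once $B_0$ is straightened by a diffeomorphism of $N$ preserving $x$, the two end arcs of $M$ are parallel to those of $B_0$ and lie on opposite sides of $B_0$.

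The end arcs of $W=\{y=xz(1-z)\}$ lie in the same way with respect to $B$. A rotation by $\pi$ about the axis of the band interchanges the two sides, so we may assume that the sides match. We can therefore identify $N$ with a small neighborhood of $\gamma$, preserving orientation, so that $B_0=B\cap N$, the crossing arc is $\gamma$, and $M$ agrees with $W$ near $\partial N$. Put $W'=(W\setminus N)\cup M$. The formula for $\sigma(W')$ follows from Lemma \ref{lem:gp}(i).
\end{proof}

Now let $D$ be a diagram of $K$ on the sphere, with black and white checkerboard surfaces $B$ and $W$. Its \emph{Tait graph} $G$ has a vertex for each black face and an edge for each crossing. We give each edge $f$ the sign $\epsilon(f)=\tau(\gamma_f)$, where $\gamma_f$ is its crossing arc, and write $E=E_+\sqcup E_-$ for the edge set. With this convention, the $A$-smoothing at a positive edge merges the black corners.

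We identify a set $H$ of edges with the subgraph that it spans, and put
\[
\ell(H)=\sum_{f\in H}\epsilon(f),\qquad r(H)=\#H-b_1(H).
\]
The flow polynomial $F_H(q)=\sum_{S\subset H}(-1)^{\#(H\setminus S)}q^{b_1(S)}$ vanishes if $H$ has a bridge, and is otherwise monic of degree $b_1(H)$. For any signed graph $G$ we define
\[
Z_G(x)=\sum_{H\subset E}F_H(2-x-x^{-1})\,x^{\ell(H)} .
\]
In the next lemma, the first equality in (ii) is essentially in \cite{dl1}, and (iii) is the usual flow expansion of the Potts model applied to the Kauffman bracket.

\begin{lemma}
\label{lem:cb}
Let $\Gamma$ be the union of the negative crossing arcs of $D$, and let $n=b_1(G)=b_1(B)$.
\begin{enumerate}
\item[(i)] $b_1(B)+b_1(W)=c(D)$ and $d(B,W)=|\Gamma|$.
\item[(ii)] $g_T(D)=r(E_+)+r(E_-)-r(E)=|\Gamma|+2-|B\setminus\Gamma|-|W\setminus\Gamma|$.
\item[(iii)] $t^{3\sigma(K)/2}V_K(t)=\pm\,t^{\,n-3b_-(B)}\,(1+t^{-1})^{-n}\,Z_G(-t^{-1})$.
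\end{enumerate}
\end{lemma}

\begin{proof}
(i): The first equality is Euler's formula. The second follows from it, since $\sigma(B)-\sigma(W)=c(D)-2|\Gamma|$ by Lemma \ref{lem:gp}(i).

(ii): Let $v=r(E)+1$ be the number of vertices. The state that merges the black corners exactly at $S\subset E$ has $v+\#S-2r(S)$ circles. The all-$A$ and all-$B$ states are $S=E_+$ and $S=E_-$, which gives the first equality. For the second, $|B\setminus\Gamma|=v-r(E_+)$, while $|W\setminus\Gamma|$ is the number of faces of the plane graph $E_-$, namely $|\Gamma|-r(E_-)+1$.

(iii): Put $\delta=-A^2-A^{-2}$, $x=-A^4$, $q=\delta^2=2-x-x^{-1}$ and $y_f=A^{2\epsilon(f)}/\delta$. By the count of circles above, the Kauffman bracket \cite{kau} is
\[
\langle D\rangle=A^{-\ell(E)}\delta^{v-1}\sum_{S\subset E}q^{b_1(S)}\prod_{f\in S}y_f
=A^{-\ell(E)}\delta^{v-1}\sum_{H\subset E}F_H(q)\prod_{f\in H}y_f\prod_{f\notin H}(1+y_f).
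\]
The second equality uses $q^{b_1(S)}=\sum_{H\subset S}F_H(q)$. We have $1+y_f=-A^{-2\epsilon(f)}/\delta$, $y_f/(1+y_f)=x^{\epsilon(f)}$ and $\delta=-A^{-2}(1-x)$. Hence
\[
\langle D\rangle=\pm A^{2n-3\ell(E)}(1-x)^{-n}Z_G(x).
\]
Now $V_K(t)=(-A^3)^{-w}\langle D\rangle$, where $w$ is the writhe and $t=A^{-4}$. At a crossing $f$, the field $\xi_B$ makes a half turn of sign $\epsilon(f)$ against the blackboard framing on each of the two strands. So $w+\ell(E)=\slope(B)$, which equals $2n-4b_-(B)-2\sigma(K)$ by \eqref{eq:gl}. Substituting gives (iii).
\end{proof}

Call a signed graph \emph{admissible} if it has at most one negative edge, always denoted by $e$, and $\ell(C)\ge2$ for every cycle $C$. The last condition says that there is no loop and that every cycle through $e$ has at least four edges. Subgraphs of admissible graphs are admissible. Part (i) below corresponds to the computation of an extreme coefficient in \cite{dl2}.

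\begin{lemma}
\label{lem:mono}
Let $G$ be admissible and let $f$ be a positive edge.
\begin{enumerate}
\item[(i)] $Z_G$ is a polynomial in $x$ with constant term $1$.
\item[(ii)] If $f$ is a bridge, then $Z_G=Z_{G\setminus f}$. Otherwise the lowest term of $Z_G-Z_{G\setminus f}$ is $-a\,x^{L-1}$ with $a>0$, where $L$ is the minimum of $\ell(C)$ over the cycles $C$ through $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Only bridgeless $H$ contribute to $Z_G$. The lowest term contributed by $H$ is $(-1)^{b_1(H)}x^{o(H)}$, where $o(H)=\ell(H)-b_1(H)$. The function $o$ is additive over blocks. A block with $v$ vertices has $o=v-3$ if it contains $e$, and $o=v-1$ otherwise. In both cases $o\ge1$ by admissibility. The empty set contributes $1$.

(ii): The difference is the sum over the bridgeless $H$ that contain $f$, so it vanishes if $f$ is a bridge. Suppose that $f$ is not a bridge. Call a cycle $C$ through $f$ \emph{tight} if $\ell(C)=L$.

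Given $H$, let $H_0$ be its block containing $f$. Any two edges of a block lie on a common cycle. So $H_0$ contains a cycle $C$ through $f$ that also passes through $e$ if $e\in H_0$. Counting vertices gives
\[
o(H)\ge o(H_0)\ge o(C)=\ell(C)-1\ge L-1 .
\]
Thus $o(H)=L-1$ exactly when the following holds.
\begin{itemize}
\item[($*$)] $H$ contains a tight cycle that passes through every vertex of $H$, and through $e$ if $e\in H$.
\end{itemize}
We must show that the sum $a$ of $(-1)^{b_1(H)-1}$ over these $H$ is positive.

Condition ($*$) depends only on which classes of parallel edges of $G\setminus f$ are met by $H$. The non-empty subsets of a class of size $s$ contribute a factor $\sum_{j\ge1}(-1)^{j-1}\binom sj=1$. So we may assume that $G\setminus f$ has no parallel edges.

Let $C$ be tight, and let $v_0,v_1,\dots$ be the vertices of the path $C\setminus f$ in order. A \emph{chord} is an edge $v_iv_j\ne f$ with $j-i\ge2$. The subpath from $v_i$ to $v_j$ must contain $e$, since otherwise the chord would give a cycle through $f$ with smaller $\ell$. In particular, tight cycles that avoid $e$ have no chords. Let $\mathcal P$ be the set of these cycles. The subgraphs $H$ with $e\notin H$ then contribute $\#\mathcal P$ to $a$.

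Now let $e=v_pv_{p+1}$ lie on $C$. For a chord $v_iv_j$, tightness gives $j-i\le3$ and admissibility gives $j-i\ge3$. So the only possible chords are
\[
h_1=v_{p-2}v_{p+1},\qquad h_2=v_{p-1}v_{p+2},\qquad h_3=v_pv_{p+3},
\]
and rerouting $C$ along any one of them gives a member of $\mathcal P$. The chords $h_1$ and $h_3$ do not both occur, because the path $h_1eh_3$ has $\ell=1$ and would replace a subpath with $\ell=3$.

Let $U$ be the vertex set of $C$. The graph induced on $U$ consists of $C$ and its chords, so the number of chords depends only on $U$. We add up the contributions of the subgraphs $H\ni e$ with vertex set $U$.
\begin{itemize}
\item With no chord, $H=C$ and the total is $1$.
\item With one chord, $C$ is the only Hamiltonian cycle through $f$, and the total is $1-1=0$.
\item With two chords, the induced graph is a $K_{2,3}$ on five consecutive vertices, together with a path through $f$ joining the first and last of them. There are exactly two Hamiltonian cycles through $f$. Both contain $e$ and are tight, each omits two edges, and their union is the whole graph. By inclusion and exclusion the total is $0+0-1=-1$.
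\end{itemize}
Let $u_i$ be the number of sets $U$ with $i$ chords. We have shown that $a=\#\mathcal P+u_0-u_2$.

Suppose that $u_2=0$. A tight cycle exists. It lies in $\mathcal P$, or is counted by $u_0$, or has a chord and so yields a member of $\mathcal P$. Hence $a>0$.

Suppose that $u_2>0$. For each $U$ with two chords, rerouting along $h_2$ gives a member of $\mathcal P$ with vertex set $U\setminus\{v_p,v_{p+1}\}$. These $u_2$ cycles are distinct and avoid the ends of $e$. Rerouting along $h_1$ or $h_3$ gives a further member of $\mathcal P$, which passes through an end of $e$. So $\#\mathcal P>u_2$, and again $a>0$.
\end{proof}

\begin{lemma}
\label{lem:bound}
If the Tait graph $G$ of a diagram $D$ of $K$ is admissible, is bridgeless and has a negative edge, then $c(D)\le2^{4\nu(K)+10}$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(K)$, $n=b_1(G)$ and $N=\deg Z_G$. By Lemmas \ref{lem:cb}(iii) and \ref{lem:mono}(i), the top exponent of $t^{3\sigma(K)/2}V_K$ is $n-3b_-(B)$, and $N=n+\operatorname{span}V_K$. Since $b_-(B)\le d(B,W)=1$, we get
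\[
n\le\nu+3,\qquad n\le N\le3\nu+3 .
\]

Mark the two ends of $e$ and the vertices of valence at least three. There are at most $2n$ marked vertices, so they divide $G$ into at most $3n-1$ paths, some possibly closed. One of these is $e$. Let the others be $P_1,\dots,P_k$, with lengths $\lambda_1\le\dots\le\lambda_k$, so that $k\le3n-2$. Put $T_j=\lambda_1+\dots+\lambda_j$ and $G_j=e\cup P_1\cup\dots\cup P_j$.

Fix $0\le j<k$, and pass from $G$ to $G_j$ by deleting one edge at a time. A cycle through an edge of $P_i$ contains all of $P_i$, so it has $\ell\ge\lambda_i-1$. By Lemma \ref{lem:mono}(ii), each step contributes to $Z_G-Z_{G_j}$ either zero or a polynomial whose lowest term is negative and has degree at least $\lambda_{j+1}-2$. The first step does not contribute zero, because $G$ is bridgeless. Negative lowest terms cannot cancel, so $Z_G-Z_{G_j}$ is non-zero and has degree at least $\lambda_{j+1}-2$.

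On the other hand $\deg Z_{G_j}\le T_j+n$, by the definition of $Z$. Therefore
\[
\lambda_{j+1}-2\le\max(N,\,T_j+n)\le T_j+N,
\]
that is, $T_{j+1}+N+2\le2(T_j+N+2)$. We conclude that
\[
c(D)=T_k+1\le2^{3n-2}(N+2)\le2^{3\nu+7}(3\nu+5)\le2^{4\nu+10}. \qedhere
\]
\end{proof}

We turn to the theorems, beginning with the bound.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If $K$ is alternating, a reduced alternating diagram has $\operatorname{span}V_K\le2\nu(K)$ crossings \cite{kau}, and we may add a negative kink if one is wanted. So assume that $K$ is not alternating. Taking mirror images changes neither $\nu$ nor the assertion.

Let $\dalt(K)=1$. Dasbach and Lowrance \cite{dl3} prove that $K$ has an $A$- or $B$-almost alternating diagram. In such a diagram one crossing change, at the \emph{dealternator}, gives an alternating diagram. Moreover, for one of the two colors, the two faces of that color at the dealternator are distinct, share no other crossing, and have no common neighbor of that color. Take this color to be black. After mirroring if necessary, the dealternator $e$ is the only negative edge, and it lies on no cycle with fewer than four edges. It is not a bridge, since $K$ is not alternating. Untwisting the nugatory crossings removes the loops and bridges, and preserves the other cycles and the signs. Lemma \ref{lem:bound} now applies.

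Next let $g_T(K)=1$. Take a diagram $D$ with $g_T(D)=1$ and as few crossings as possible, and let $G$ be its Tait graph. Untwisting a nugatory crossing, flyping, and removing two crossings by a second Reidemeister move do not increase $g_T(D)$. So $G$ has no loop and no bridge, and
\begin{itemize}
\item[(R)] no two edges of opposite signs form a cycle or an edge cut.
\end{itemize}

We first recover the structure found in \cite{al,kim2}. The quantity $r(E_+)+r(E_-)-r(E)$ is additive over the blocks of $G$. For one block it equals $b_1(\Lambda)$, where the graph $\Lambda$ has a vertex for each component of the positive or the negative subgraph of the block, and an edge for each vertex shared by two such components. A block has no cut vertex, so $\Lambda$ has no vertex of valence one. By Lemma \ref{lem:cb}(ii), $\Lambda$ is therefore a cycle for one block $G_0$ and a point for every other block.

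It follows that $K=K_0\#K_1$, where $K_0$ has a diagram $D_0$ with Tait graph $G_0$, and $K_1$ has a reduced alternating diagram $D_1$ with $c(D)-c(D_0)$ crossings. The diagram $D_0$ is a closed chain of two-string tangles, each with crossings of a single sign. Mutations permute these tangles, and preserve the cycles and edge cuts of the Tait graph. So $D_0$ has a mutant $D_0'$ made of just two tangles. Their graphs $R_+$ and $R_-$ are positive and negative respectively, and meet in two vertices, the \emph{terminals}.

Let $\alpha_\pm$ be the distance between the terminals in $R_\pm$, and let $\kappa_\pm$ be the least number of edges that separate them in $R_\pm$. If $\alpha_+=\kappa_+=1$, then $R_+$ is a single edge, since there is no cut vertex. In that case $\dalt(K)\le\dalt(D_0)\le1$, and the first part of the proof gives a diagram within the bound. That diagram has $g_T\le1$ by Lemma \ref{lem:cb}(ii), so we are done. The same holds if $\alpha_-=\kappa_-=1$. The cases $\alpha_+=\alpha_-=1$ and $\kappa_+=\kappa_-=1$ are excluded by (R). What remains is that $\alpha_+,\kappa_-\ge2$ or $\alpha_-,\kappa_+\ge2$. After mirroring we may assume the former.

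We now make $D_0'$ almost alternating (compare \cite{al}). Given a plane graph $R$ with two terminals, form $\Phi(R)$ by adding a positive edge in series, then a negative edge $e$ in parallel, and then another positive edge in series on the same side. The three new crossings form a half twist $(\sigma_1\sigma_2\sigma_1)^{\pm1}$ on three ends of the tangle. Undoing this half twist turns the tangle of $R$ over about a diagonal, which exchanges the colors of its faces. So the tangle of $\Phi(R)$ is isotopic, fixing its ends, to the tangle whose graph is the reflected dual of $R$ with all signs reversed.

We may thus replace $R_-$ by $\Phi(R)$, where $R$ is the reflected dual of $R_-$ with positive signs. The terminals of $R$ are at distance $\kappa_-$. The new Tait graph has no loop or bridge, its only negative edge is $e$, and every cycle through $e$ has at least $2+\min(\alpha_+,\kappa_-)\ge4$ edges. Take the connected sum with $D_1$, colored so that its edges are positive. The result has $c(D)+3$ crossings and satisfies the hypothesis of Lemma \ref{lem:bound}. It represents a knot with the same Jones polynomial and signature as $K$, since mutation preserves both. Hence $c(D)+3\le2^{4\nu(K)+10}$.

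The last assertion of the theorem follows by applying Lemma \ref{lem:cb}(i) and (ii) to these diagrams.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Finiteness is immediate from Theorem \ref{thm:bound}. For the algorithms, compute $\nu(K)$ from the given diagram and list all knot diagrams with at most $2^{4\nu(K)+10}$ crossings. One can decide which of them represent $K$, because the number of Reidemeister moves needed between two diagrams of a knot has a computable bound \cite{cl}. If $K$ is alternating, one of these diagrams of $K$ is alternating. If not, then $\dalt(K)=1$ exactly when one of them has $\dalt(D)=1$, and likewise for $g_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\dalt(K)\le m$. For a suitable coloring, some diagram of $K$ has at most $m$ negative edges. Adding kinks, we may assume that it has exactly $m$. By Lemma \ref{lem:cb}(i), its checkerboard surfaces are as in (a). If $g_T(D)\le g$, then the checkerboard surfaces of $D$ are as in (b), by Lemma \ref{lem:cb}(i) and (ii).

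We prove the two converses together. Let $\Gamma$ be a union of $k$ disjoint common arcs of negative twisting, and suppose that $d(B,W)\le k$.

\begin{claim}
\label{claim:one}
We may assume that every arc of $\Gamma$ has twisting $-1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:one}]
In (b) this is a hypothesis. In (a), let $\gamma\subset\Gamma$ have $\tau(\gamma)\le-2$. Applying Lemma \ref{lem:gp}(ii) to the pair $(W,W)$ gives an isotopic copy of $W$ that contains $\Gamma$ and is in general position with $W$. Apply Lemma \ref{lem:mob} to this copy at $\gamma$, with $\epsilon=1$. We obtain a spanning surface $W'\supset\Gamma$ with $b_+(W')=b_+(W)$, such that $\tau_{W,W'}$ is $1$ on $\gamma$ and $0$ on the other arcs of $\Gamma$. Replacing $W$ by $W'$ raises $\tau_{B,W}(\gamma)$ by one, and changes neither $d(B,W)$ nor the twisting of the other arcs. We repeat this as often as needed.
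\end{proof}

By Lemma \ref{lem:gp}(ii), we may put $B$ and $W$ in general position while fixing $\Gamma$. We then apply Lemma \ref{lem:mob}, with $\epsilon=1$, at every arc of $B\cap W$ of twisting $0$. This changes neither $d(B,W)$ nor $|W\setminus\Gamma|$. Now every arc of $B\cap W$ is standard. Let $n_\pm$ be the number of arcs of twisting $\pm1$, so that $n_-\ge k$.

Away from these arcs $\xi_B\ne\xi_W$, so $B$ and $W$ fit together along $K$ to form a surface. In a small ball around each arc, replace $B\cup W$ by the equatorial disk of the crossing model. We obtain an immersed closed connected surface $F$, whose double curves are the circles of $B\cap W$. It carries a checkerboard colored diagram of $K$ with $n_++n_-$ crossings, disjoint from the double curves.

\begin{claim}
\label{claim:sphere}
$F$ is a sphere, and $\Gamma$ contains all the arcs of twisting $-1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:sphere}]
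The faces of the diagram come from cutting $B$ and $W$ along the arcs, and the underlying four-valent graph has Euler characteristic $-(n_++n_-)$. Hence $\chi(F)=\chi(B)+\chi(W)+n_++n_-$. By Lemma \ref{lem:gp}(i), $n_+-n_-=\sigma(B)-\sigma(W)$. Therefore
\[
\chi(F)=2-b_1(B)-b_1(W)+\sigma(B)-\sigma(W)+2n_-=2+2\bigl(n_--d(B,W)\bigr).
\]
Since $\chi(F)\le2$ and $n_-\ge k\ge d(B,W)$, we get $\chi(F)=2$ and $n_-=k$.
\end{proof}

\begin{claim}
\label{claim:emb}
The same colored diagram represents $K$ on an embedded sphere.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:emb}]
Let $Y$ be a thin regular neighborhood of the union of $K$ and the arcs of $B\cap W$. The part of $F$ in $Y$ is embedded and connected. Since $F$ is a sphere, the rest of $F$ consists of disks, each contained in $B$ or in $W$. These disks are properly embedded in the exterior of $Y$, their boundaries are disjoint, and disks of the same color are disjoint.

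If some of them meet, choose a circle of intersection that is innermost on a black disk. Replace the white subdisk that it bounds by a parallel copy of the black subdisk. The white disks remain embedded and disjoint, and the number of circles drops. Repeating this, we obtain an embedded sphere that agrees with $F$ in $Y$.
\end{proof}

An embedded sphere in $S^3$ is standard, so we have an ordinary diagram $D$ of $K$. Its negative crossing arcs are the $k$ arcs of $\Gamma$. Changing these crossings makes $D$ alternating, which proves (a). The checkerboard surfaces of $D$ differ from $B$ and $W$ only by the replacement of disks disjoint from $\Gamma$. So Lemma \ref{lem:cb}(ii) gives $g_T(D)=k+2-|B\setminus\Gamma|-|W\setminus\Gamma|$. Under the hypothesis of (b), this is at most $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ito}]
Let $S$ be $B$ or $W$, and let $\Delta$ be its almost compressing disk. Near $\Delta\cup\gamma$, the surface $S$ consists of a saddle, strips transverse to $\Delta$ along $\partial\Delta$ and $\gamma_\Delta$, and a strip along the rest of $\gamma$. This determines a regular neighborhood of $\Delta\cup\gamma$, together with its intersection with $S$, up to reflection. The M\"obius band $M\subset N$ in the proof of Lemma \ref{lem:mob} is such a configuration, with $\Delta$ the meridian disk of the tube at the crossing.

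We may therefore replace $M$ by the disk $B_0$, reversing the operation of that lemma. This gives a spanning surface $S^\flat\supset\gamma$ with $b_1(S^\flat)=b_1(S)-1$ and
\[
\epsilon_S:=\tau_{S,S^\flat}(\gamma)=\sigma(S)-\sigma(S^\flat)=\pm1 .
\]
If $\epsilon_B=-1$, then $b_-(B^\flat)=b_-(B)-1$. If $\epsilon_W=1$, then $b_+(W^\flat)=b_+(W)-1$. In either case some pair has $d=0$, and $K$ is alternating. Otherwise $d(B^\flat,W^\flat)=d(B,W)\le1$ and $\tau_{B^\flat,W^\flat}(\gamma)=\tau_{B,W}(\gamma)-2<0$, so Theorem \ref{thm:main}(a) applies with $m=1$.
\end{proof}

\begin{remark}
\label{rem:nu}
Let $D$ be an oriented diagram of $K$ with $c_+$ positive and $c_-$ negative crossings, and put $\rho=c_--s_-(D)+1$. Then $\max\deg V_K\le c_+-\rho/2$ by \cite{kau}, and $\sigma(K)\le\rho$ by \cite{dl1}. So the top exponent of $t^{3\sigma(K)/2}V_K$ is at most $c_++\rho\le c(D)$. Applying this to the mirror image as well gives $\nu(K)\le c(D)$.
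\end{remark}

\begin{remark}
Kanenobu \cite{kan} found infinite families of distinct ribbon knots with the same Jones polynomial. Their signatures vanish. By Corollary \ref{cor:alg}, all but finitely many knots in each family have Turaev genus and dealternating number at least two.

These knots differ only in the lengths of two twist regions, so their Turaev genus is bounded, by Lemma \ref{lem:cb}(ii). Hence a bound in terms of $\nu(K)$, as in Theorem \ref{thm:bound}, cannot hold for every Turaev genus. We do not know whether the conditions of Theorem \ref{thm:main} are decidable for $m\ge2$ or $g\ge2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{a+} C. Adams, J. Brock, J. Bugbee, T. Comar, K. Faigin, A. Huston, A. Joseph and D. Pesikoff, \emph{Almost alternating links}, Topology Appl. 46 (1992), 151--165.

\bibitem{adk} C. Armond, N. Druivenga and T. Kindred, \emph{Heegaard diagrams corresponding to Turaev surfaces}, J. Knot Theory Ramifications 24 (2015).

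\bibitem{al} C. Armond and A. Lowrance, \emph{Turaev genus and alternating decompositions}, Algebr. Geom. Topol. 17 (2017); arXiv:1507.02771.

\bibitem{cl} A. Coward and M. Lackenby, \emph{An upper bound on Reidemeister moves}, Amer. J. Math. 136 (2014).

\bibitem{dl1} O. Dasbach and A. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{dl2} O. Dasbach and A. Lowrance, \emph{Invariants for Turaev genus one links}, Comm. Anal. Geom. 26 (2018); arXiv:1604.03501.

\bibitem{dl3} O. Dasbach and A. Lowrance, \emph{Extremal Khovanov homology of Turaev genus one links}, Fund. Math. 250 (2020); arXiv:1812.11387.

\bibitem{gl} C. Gordon and R. Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem{gr} J. Greene, \emph{Alternating links and definite surfaces}, Duke Math. J. 166 (2017).

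\bibitem{ho} J. Howie, \emph{A characterisation of alternating knot exteriors}, Geom. Topol. 21 (2017); arXiv:1511.04945.

\bibitem{it} T. Ito, \emph{A characterization of almost alternating knots}, J. Knot Theory Ramifications 27 (2018); arXiv:1606.00558.

\bibitem{kan} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986), 158--162.

\bibitem{kau} L. Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{kim1} S. Kim, \emph{A topological characterization of toroidally alternating knots}, arXiv:1608.00521.

\bibitem{kim2} S. Kim, \emph{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{kk} S. Kim and I. Kofman, \emph{Turaev surfaces}, arXiv:1901.09995.

\bibitem{kin} T. Kindred, \emph{A geometric proof of the flyping theorem}, arXiv:2008.06490.

\bibitem{kpsr} J. Knihs, J. Patel, J. Sabloff and T. Rugg, \emph{A refinement of the spanning surface defect in $3$ and $4$ dimensions}, arXiv:2602.13186.

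\bibitem{st} A. Stoimenow, \emph{On the crossing number of semiadequate links}, Forum Math. 26 (2014).

\end{thebibliography}

\end{document}
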